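\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\bbR{\mathbb{R}}
\def\E{\mathbb{E}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\cE{\mathcal{E}}
\def\ball{B^n_2}
\def\polar{K^\circ}
\def\G{\tilde{G}_p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\square$\vskip 2mm}

\begin{document}
\title{A sharp inverse Santal\'o inequality for $L_p$ geominimal surface areas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $-1.01n<p<-n$, we prove that the product of the $L_p$ geominimal surface areas of a convex body in $\bbR^n$ and of its polar is minimized exactly by origin-symmetric ellipsoids. This replaces the exponentially small constant in Ye's Santal\'o style inequality by the optimal constant $1$. The range has the right order: the sharp inequality fails for $-n<p<0$ and for $p<-(2+\sqrt3)n-7$. Ye's constant is also improved for all $p\leq-1.01n$, and the centroid condition is removed from his sharp affine isoperimetric inequality for all $p<-n$.
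\end{abstract}

\section{Introduction and Overview of Results}

Let $K\subset\bbR^n$, $n\geq2$, be a convex body with the origin in its interior, and let
$$\cM(K)=\frac{|K||\polar|}{|\ball|^2}$$
be its normalized volume product. When the centroid or the Santal\'o point of $K$ is the origin, the Blaschke-Santal\'o inequality gives $\cM(K)\leq1$, with equality only for ellipsoids. In the other direction, Bourgain and Milman \cite{BM} proved that $\cM(K)\geq c^n$ for a universal constant $c>0$. A proof of Mahler's conjecture, that simplices minimize $\cM$, has been announced in the preprint \cite{OAI}. We do not use that result.

Geominimal surface area is due to Petty \cite{Petty}. Its $L_p$ version $\G$ was defined by Lutwak \cite{Lu} for $p>1$ and by Ye \cite{Ye} for the remaining $p\neq-n$. Put
$$\cR_p(K)=\frac{\G(K)\,\G(\polar)}{[\G(\ball)]^2}.$$
For $p\geq0$ and centered $K$, Ye's Santal\'o style inequality \cite[Theorem 4.1]{Ye} is the sharp bound $\cR_p(K)\leq1$. For $-n\neq p<0$ he obtained
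\begin{equation}\label{old}
\cR_p(K)\geq\cM(K)\geq c^n.
\end{equation}
Werner and Ye \cite{WY} had proved the same estimate for the $L_p$ affine surface area. To our knowledge, all later progress on (\ref{old}) concerns its second inequality. That route cannot give more than the value of $\cM$ at the simplex, which is $(e/2\pi+o(1))^n$. We improve the first inequality.

\vskip 2mm\noindent{\bf Theorem \ref{main}} {\em Let $K$ be a convex body with the origin in its interior.\\
(i). If $-1.01n<p<-n$, then
$$\G(K)\,\G(\polar)\geq[\G(\ball)]^2,$$
and equality characterizes origin-symmetric ellipsoids.\\
(ii). If $p\leq-1.01n$, then $\cR_p(K)\geq\cM(K)^{1-\frac{n}{100|n+p|}}$.}

\vskip 2mm Apart from the number $1.01$, the range in (i) cannot be enlarged.

\vskip 2mm\noindent{\bf Theorem \ref{range}} {\em The negative exponents $p\neq-n$ for which $\cR_p(K)\geq1$ for all $K$ form an interval with endpoints $-q_n$ and $-n$, where}
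$$1.01n\leq q_n\leq 2n+3+\sqrt{3(n+1)(n+3)}.$$

We do not determine $q_n$, nor the minimum of $\cR_p$ outside this interval.

The affine isoperimetric inequalities in \cite[Theorem 4.2]{Ye} assume that $K$ is centered. Ye removed this assumption for $-n<p<1$. For the sharp inequality with $p<-n$ it can be removed as well.

\vskip 2mm\noindent{\bf Theorem \ref{iso}} {\em If $p<-n$ and $K$ is a convex body with the origin in its interior, then
$$\frac{\G(K)}{\G(\ball)}\geq\left(\frac{|\polar|}{|\ball|}\right)^{\frac{p-n}{n+p}},$$
and equality characterizes origin-symmetric ellipsoids.}

\vskip 2mm To prove Theorem \ref{main}, we bound $\G(K)$ below in terms of the solution of an $L_{-p}$ Minkowski problem. A body minimizing the resulting product solves a system of Monge-Amp\`ere equations, which we control by a dimension-free Hessian estimate. Two ideas in that estimate are borrowed. From Chen and Klartag \cite{CK} we take the entrywise use of a Poincar\'e inequality on a Hessian, combined with the symmetry of third derivatives. From Klartag and Kolesnikov \cite{KK} we take the use of third derivatives as a curvature term which controls the logarithm of the Hessian.

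Section \ref{s2} fixes notation. Section \ref{s3} contains the lower bound for $\G$ and Theorem \ref{iso}. The Hessian estimate is proved in Section \ref{s4}, Theorem \ref{main} in Section \ref{s5}, and Theorem \ref{range} in Section \ref{s6}. Standard facts on convex bodies can be found in \cite{Sch}.

\section{Background and Notation}\label{s2}

Let $\cK_0$ be the class of convex bodies with the origin in their interior. For $K\in\cK_0$, the symbols $h_K$, $\rho_K$, $\|\cdot\|_K$ and $S(K,\cdot)$ denote the support function, radial function, gauge and surface area measure. The density of $S(K,\cdot)$ with respect to the spherical measure $\sigma$, if it exists, is $f_K$. We write $\omega_n=|\ball|$, and $\|\cdot\|$ for both the Euclidean and the Hilbert-Schmidt norm. Recall that
$$V_p(K,L)=\frac1n\int_{S^{n-1}}h_L^ph_K^{1-p}\,dS(K,\cdot),$$
and that the $L_p$ Minkowski inequality $V_p(K,L)^n\geq|K|^{n-p}|L|^p$ holds for $p\geq1$. For $-n\neq p<0$, the definition in \cite{Ye} is
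$$\G(K)=\sup_{L\in\cK_0}nV_p(K,L^\circ)^{\frac n{n+p}}|L|^{\frac p{n+p}}\in(0,\infty].$$
One has $\G(\ball)=n\omega_n$, and $\cR_p$ is $GL(n)$ invariant. For $C^2_+$ bodies and these $p$, the $L_p$ affine surface area $as_p(K)=\int(h_K^{1-p}f_K)^{n/(n+p)}d\sigma$ satisfies (see \cite{Ye,WY})
\begin{equation}\label{asp}
as_p(K)\geq\G(K),\qquad as_p(\polar)=as_{n^2/p}(K).
\end{equation}

Let $\mu_K$ be the cone probability measure on $\partial K$. For $\mu_K$-almost every $x$ there is a unique $x^*\in\partial\polar$ with $\langle x,x^*\rangle=1$, and
\begin{equation}\label{Vq}
V_{-q}(K,L^\circ)=|K|\int\rho_L(x^*)^q\,d\mu_K(x).
\end{equation}
Thus, setting
$$\Phi_s(K,L)=\log\frac{|L|}{|\polar|}-\frac1s\log\int\rho_L(x^*)^{sn}\,d\mu_K(x),$$
we have for $0<s\neq1$
\begin{equation}\label{RPhi}
\log\frac{\cR_{-sn}(K)}{\cM(K)}=\sup_{L\in\cK_0}\frac{s\,\Phi_s(K,L)}{s-1}+\sup_{L\in\cK_0}\frac{s\,\Phi_s(\polar,L)}{s-1}.
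\end{equation}

To change the dimension we use
$$K_m=\{(x,z)\in\bbR^n\times\bbR^m:\|x\|_K^2+\|z\|^2\leq1\}.$$
Here $(K_m)^\circ=(\polar)_m$ and $|K_m|/\omega_{n+m}=|K|/\omega_n$, so $\cM(K_m)=\cM(K)$.

Besides the Pr\'ekopa-Leindler inequality, we need three known results.

\vskip 2mm\noindent{\bf (A)} \cite{CW,HLYZ}. If $q>n$ and $f$ is positive and continuous on $S^{n-1}$, there is a unique $L\in\cK_0$ with $h_L^{1-q}dS(L,\cdot)=f\,d\sigma$.

\vskip 2mm\noindent{\bf (B)} (Caffarelli \cite{Caf}, together with Schauder theory). If $f_L$ exists and lies between two positive constants, then $h_L\in C^{1,\gamma}(S^{n-1})$ for some $\gamma\in(0,1)$. If also $f_L\in C^{k,\gamma}$ with $k\geq0$, then $h_L\in C^{k+2,\gamma}$.

\vskip 2mm\noindent{\bf (C)} (Ball \cite{Ball}). If $f>0$ is log-concave and integrable on $\bbR^n$, then
$$\rho_{L_f}(y)^n=\frac{\int_0^\infty f(ty)t^{n-1}dt}{\int_0^\infty e^{-t^2/2}t^{n-1}dt}$$
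defines a convex body $L_f\in\cK_0$. Its volume is $\omega_n(2\pi)^{-n/2}\int f$.

\section{A lower bound and an affine isoperimetric inequality}\label{s3}

Let $q=-p>n$ and $N=n+q$. Define
\begin{equation}\label{F}
F(K)=\sup_{L\in\cK_0}|L|^{\frac q{q-n}}\left(|K|\int h_L^q\,d\mu_K\right)^{-\frac n{q-n}}.
\end{equation}
Since $\rho_L(x^*)x^*\in L$, we have $\rho_L(x^*)\leq h_L(x)$. By (\ref{Vq}), therefore, $\G(K)\geq nF(K)$.

By (A), there is a unique body $\Lambda K\in\cK_0$ with
\begin{equation}\label{Lambda}
h_{\Lambda K}^{1-q}f_{\Lambda K}=\rho_K^N.
\end{equation}
The bracket in (\ref{F}) equals $\frac1n\int h_L^q\rho_K^Nd\sigma=V_q(\Lambda K,L)$. The $L_q$ Minkowski inequality shows that the supremum is attained at the dilates of $\Lambda K$, and that $F(K)=|\Lambda K|$.

\begin{proposition}\label{shift}
For $K\in\cK_0$ and $z$ in the interior of $\polar$,
$$F(K)\geq|\polar|^{\frac q{q-n}}\,|(\polar-z)^\circ|^{-\frac n{q-n}}.$$
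The inequality is strict if $z\neq0$. In particular, $F(K)F(\polar)\geq|K||\polar|$.
\end{proposition}
\begin{pf}
Let $L$ be the convex hull of $\varepsilon\ball$ and $\polar+\frac nqz$. Then $|L|\geq|\polar|$, and as $\varepsilon\to0$ the bracket in (\ref{F}) tends to
$$|K|\int\Big(1+\frac nq\langle z,x\rangle\Big)_+^qd\mu_K\leq|K|\int(1-\langle z,x\rangle)^{-n}d\mu_K=|(\polar-z)^\circ|.$$
We used $(1+nt/q)_+^q\leq e^{nt}\leq(1-t)^{-n}$ for $t<1$, which is strict for $t\neq0$. The last assertion follows by taking $z=0$ for $K$ and for $\polar$.
\end{pf}

\begin{theorem}\label{iso}
For $p<-n$ and $K\in\cK_0$, one has $\G(K)\geq n\omega_n(|\polar|/\omega_n)^{\frac{p-n}{n+p}}$. Equality characterizes origin-symmetric ellipsoids.
\end{theorem}
\begin{pf}
In Proposition \ref{shift}, take for $z$ the Santal\'o point of $\polar$, so that $|(\polar-z)^\circ|\leq\omega_n^2/|\polar|$. Equality forces $z=0$ and equality in the Blaschke-Santal\'o inequality. The converse follows from linear invariance.
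\end{pf}

\section{A dimension-free Hessian estimate}\label{s4}

In this section $n$ is large, $q=1.01n$ and $N=2.01n$. The letter $C$ denotes universal constants. The symbol $o(1)$ denotes quantities which depend only on $n$ and tend to $0$.

Let $L,P\in\cK_0$ have smooth boundaries with positive curvature, and let $U(y)=\frac12\|y\|_L^2$. The map $x=\nabla U(y)$ is a diffeomorphism of $\bbR^n\setminus\{0\}$ with inverse $y=\nabla(\frac12h_L^2)(x)$. We regard $x$ and $y$ as two coordinate systems, and evaluate all quantities at points with $\|y\|_L=h_L(x)=1$. For $0$-homogeneous functions, $\E$ and $\Var$ refer to the probability measure
$$d\nu=\frac{h_Lf_L}{n|L|}\,d\sigma$$
on the directions of $x$. Equivalently, $y$ has law $\mu_L$. Put
$$H=\nabla^2U,\quad A=H^{1/2},\quad e=Ay=A^{-1}x,\quad\Pi=I-e\otimes e,$$
$$r=h_P(x)/h_L(x),\qquad Y=A(\nabla^2h_P)A+r\,e\otimes e.$$
Then $\|e\|=1$, $A(\nabla^2h_L)A=\Pi$, and $Y$ is positive definite with $Ye=re$. In terms of functions on the sphere,
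\begin{equation}\label{dets}
\det H=\frac1{h_L^{n+1}f_L},\qquad\det Y=\frac{h_Pf_P}{h_Lf_L}.
\end{equation}

\begin{proposition}\label{key}
There is a universal $n_0$ such that the following holds for $n\geq n_0$. If $\E r=1$ and $r^{-N}\det H$ is constant, then
$$\log\det\E H-\E\log\det H\leq100\,\E\|Y^{1/2}-I\|^2+\log\E r^q.$$
\end{proposition}

We assume these hypotheses for the rest of the section. For smooth $0$-homogeneous $u$, set
$$Du=A\nabla_xu=A^{-1}\nabla_yu\in e^\perp,\quad Z_u=\Pi A(\nabla_x^2u)A\Pi,\quad\cL u=\tr Z_u.$$
Let $T$ be the symmetric tensor $T(a,b,c)=\nabla^3U(A^{-1}a,A^{-1}b,A^{-1}c)$. Write $T_a$ for the matrix $T(a,\cdot,\cdot)$, and define a symmetric matrix $Q$ by $\langle Qa,a\rangle=\|T_a\|^2$. With $g=D\log r$ and $D_a=\langle a,D\rangle$, direct differentiation gives
\begin{equation}\label{basic}
T_e=0,\quad D_aH=AT_aA,\quad\tr T_a=N\langle g,a\rangle,\quad\cL r=\tr Y-nr.
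\end{equation}

Formula (\ref{B1}) below is E.~Milman's centro-affine Bochner formula \cite{Mil}, and (\ref{gap}) is Hilbert's spectral form of the Brunn-Minkowski inequality.

\begin{lemma}\label{boch}
For smooth $0$-homogeneous $u$ and $f$, one has $\E[f\cL u]=-\E\langle Df,Du\rangle$ and
\begin{align}
\E(\cL u)^2&=\E\big[\|Z_u\|^2+(n-2)\|Du\|^2\big],\label{B1}\\
\E(\cL u)^2&=\E\big[\|Z_u+T_{Du}\|^2+(n-2)\|Du\|^2\big]\nonumber\\
&\qquad+N\,\E\big[\langle(Y/r-I)Du,Du\rangle-\langle g,Du\rangle^2\big],\label{B2}
\end{align}
\begin{equation}\label{gap}
(n-1)\Var u\leq\E\|Du\|^2\leq\frac{\E(\cL u)^2}{n-1}.
\end{equation}
\end{lemma}
\begin{pf}
Let $e^{-w}$ be a smooth density homogeneous of degree $-n$, let $v$ be a $1$-homogeneous vector field with Jacobian $J$, and put $\dv_wv=\tr J-\langle\nabla w,v\rangle$. By the divergence theorem on an annulus, $\dv_wv$ has mean zero with respect to $e^{-w}d\sigma$. Applying this to $v\dv_wv-Jv$ shows that $(\dv_wv)^2$ and $\tr J^2+\langle\nabla^2w\,v,v\rangle$ have the same mean.

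Take the density $\|y\|_L^{-n}dy$ and the field $v=\|y\|_L^2\nabla_xu$ in the coordinates $y$. Homogeneity gives
$$AJA^{-1}=Z_u+Du\otimes e-e\otimes Du.$$
Hence $\dv_wv=\cL u$ and $\tr J^2=\|Z_u\|^2-2\|Du\|^2$, while $\langle\nabla^2w\,v,v\rangle=n\|Du\|^2$. This proves (\ref{B1}). The field $fv$ gives the first assertion.

In the coordinates $x$, the same density has $w=n\log h_L+N\log r$ up to a constant, and the same field is $h_L^2\nabla_yu$. By the chain rule, its Jacobian satisfies
$$A^{-1}JA=Z_u+T_{Du}+Du\otimes e-e\otimes Du.$$
Since $Z_{\log r}=Y/r-I-g\otimes g$, we get (\ref{B2}).

Finally, $\|Z_u\|^2\geq(\cL u)^2/(n-1)$, so (\ref{B1}) gives the second inequality in (\ref{gap}). Thus the nonzero eigenvalues of the elliptic operator $-\cL$ are at least $n-1$, which gives the first.
\end{pf}

The functions $u_i=x_i/h_L$ satisfy
\begin{equation}\label{ui}
Z_{u_i}=-u_i\Pi,\qquad\sum_iDu_i\otimes Du_i=\Pi H\Pi,\qquad\sum_iu_iDu_i=\Pi He.
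\end{equation}
Put $t=\|x\|/h_L=\|Ae\|$. Summing $\E\|Du_i\|^2=(n-1)\E u_i^2$ over $i$ gives
\begin{equation}\label{t}
\E\tr H=n\,\E t^2.
\end{equation}
We record a consequence, which is a form of an inequality of Lutwak, Yang and Zhang \cite{LYZ}:
\begin{equation}\label{vol}
|L|^2\det\E H\geq\omega_n^2.
\end{equation}
Indeed, the left side is $GL(n)$ invariant, so we may assume $\E H=I$. Then (\ref{t}) and the isoperimetric inequality give $1\geq\E t=S(L,S^{n-1})/(n|L|)\geq(\omega_n/|L|)^{1/n}$.

\begin{lemma}\label{alg}
One has $Q\geq\frac{N^2}ng\otimes g$, and for $n\geq200$,
$$\tr(HQ)-N\|Ag\|^2\geq3\sum_{i,j}\|DA_{ij}\|^2.$$
\end{lemma}
\begin{pf}
The first claim is $(\tr T_a)^2\leq n\|T_a\|^2$. For the second, diagonalize $A$ at the given point, with eigenvalues $a_i$. By (\ref{basic}), $D_kA_{ij}=\frac{a_ia_j}{a_i+a_j}T_{ijk}$. So the right side is at most $\frac34\sum_{i,j,k}a_ia_jT_{ijk}^2$. On the left, $\tr(HQ)=\sum_{i,j,k}a_k^2T_{ijk}^2$. By Cauchy-Schwarz and $n+1\leq N/2$,
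$$N\|Ag\|^2=\frac1N\sum_ka_k^2\Big(\sum_jT_{jjk}\Big)^2\leq\frac12\sum_ka_k^2\Big(\frac12T_{kkk}^2+\sum_{j\neq k}T_{jjk}^2\Big).$$
Now compare coefficients, using the symmetry of $T$. Those of $T_{kkk}^2$ agree. For $T_{jjk}^2$ with $j\neq k$ we need $\frac12a_k^2+2a_j^2\geq\frac34(a_j^2+2a_ja_k)$, that is, $2a_k^2+5a_j^2\geq6a_ja_k$. For distinct indices it is enough that $a_i^2+a_j^2+a_k^2\geq a_ia_j+a_ja_k+a_ka_i$. Both inequalities hold.
\end{pf}

\noindent{\bf Proof of Proposition \ref{key}.}
Applying $\Theta^{-1}\in GL(n)$ to $L$ and $P$ replaces $H$ by $\Theta^{\mathsf T}H\Theta$, and changes neither the hypotheses nor the conclusion. Choose $\Theta$ to minimize $\E\tr(\Theta^{\mathsf T}H\Theta)^{1/2}-\log|\det\Theta|$. A minimizer exists because the first term is a norm of $\Theta$. In the new position, the first order condition reads
$$\E A=I.$$
Put $\beta=\log\E r^q\geq0$ and
$$\eta=\E\|Y^{1/2}-I\|^2+\frac\beta{100},\qquad\cV=\E\|A-I\|^2=\E\tr H-n,$$
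$$\cE=\frac1N\E\big[\tr(HQ)-N\|Ag\|^2\big].$$
Lemma \ref{alg} and (\ref{gap}) give, for large $n$,
\begin{equation}\label{VE}
\E\|Ag\|^2\leq\cE,\qquad\cV\leq\frac N{3(n-1)}\cE\leq(0.82)^2\cE.
\end{equation}

\vskip 2mm\noindent{\em Step 1: $g$ is small.} Let $\tau=n^{-1/2}$ and $G=\{|r-1|<\tau\}$. We claim that
\begin{equation}\label{good}
\E\big[\|g\|^2\mathbf 1_G\big]+\nu(G^c)\leq o(1)\eta.
\end{equation}
First, $\xi=q(r-1)$ satisfies $\E\min(\xi^2,|\xi|)\leq C\beta$. For $\beta\leq1$, this follows from $\min(\xi^2,|\xi|)\leq C(r^q-1-\xi)$. For $\beta>1$, it follows from
$$\E|\xi|=2q\,\E(r-1)_+\leq2q\min\{1,(2e^\beta)^{1/q}-1\}.$$
Let $\chi$ be $r-1$ truncated to $[-\tau,\tau]$. We obtain $\nu(G^c)\leq C\tau\beta$ and $n\E\chi^2\leq n\E[\chi(r-1)]\leq C\tau\beta$. Integration by parts and (\ref{basic}) now give
\begin{align*}
\E[r^2\|g\|^2\mathbf 1_G]&=\E[\chi(nr-\tr Y)]\\
&\leq n\E[\chi(r-1)]+\E\Big[|\chi|\big(2\sqrt n\|Y^{1/2}-I\|+\|Y^{1/2}-I\|^2\big)\Big]\\
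&\leq C\sqrt\tau\,\eta.
\end{align*}
This proves (\ref{good}).

\vskip 2mm\noindent{\em Step 2: the variance of $H^{1/2}$.} Subtract (\ref{B1}) from (\ref{B2}) for $u=u_i$ and sum over $i$. By (\ref{basic}) and (\ref{ui}),
\begin{equation}\label{star}
\cE=\E\tr\big(H(I-Y/r)\big)+2\E\langle He,g\rangle.
\end{equation}
Since $\E[r\tr(I-Y/r)]=-\E\cL r=0$, we may replace $H$ by $H-rI$ in the first term. For real $a$ and $b$,
$$(a^2-r)(1-b^2/r)=(a-b)^2-(ab-r)^2/r\leq(a-b)^2.$$
Expanding the trace in eigenbases of $A$ and $Y^{1/2}$, we see that the first term is at most $\E\|A-Y^{1/2}\|^2\leq(\sqrt\cV+\sqrt\eta)^2$.

For the second term, let $\omega=Ae/\|Ae\|$. By (\ref{ui}), $Dt=\Pi A\omega$ and $\langle He,g\rangle=t\langle Dt,g\rangle$. Also $\|\Pi\omega\|=\mathrm{dist}(e,\bbR Ae)\leq\|A-I\|$. Hence
$$|\langle Dt,g\rangle|\leq\|Ag\|,\qquad\|Dt\|\leq2\|A-I\|.$$
If $\E t\leq1$, then $\E(t-1)_+^2\leq\Var t\leq4\cV/(n-1)$ by (\ref{gap}). If $\E t>1$, then $\E(t-1)^2\leq\E t^2-1=\cV/n$ by (\ref{t}). In both cases, (\ref{VE}), (\ref{good}) and Cauchy-Schwarz give
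$$\E|\langle He,g\rangle|\leq\E\Big[\big((t-1)_++\mathbf 1_{G^c}\big)\|Ag\|+2\|A-I\|\|g\|\mathbf 1_G\Big]\leq o(1)(\cE+\eta).$$
So (\ref{star}) yields $\cE\leq(0.82\sqrt\cE+\sqrt\eta)^2+o(1)(\cE+\eta)$. As $(0.18)^{-2}<31$, for large $n$ we have
\begin{equation}\label{step2}
\cE\leq31\eta,\qquad\cV\leq21\eta.
\end{equation}

\vskip 2mm\noindent{\em Step 3: the variance of $\log H$.} Put $Q_0=Q-2Ng\otimes g$ and $R=Q_0+2NI$. By Lemma \ref{alg}, $Q_0\geq\frac N{100}g\otimes g$. Combine $\|T_{Du}\|^2\leq2\|Z_u\|^2+2\|Z_u+T_{Du}\|^2$ with Lemma \ref{boch} and $Y\geq0$. For large $n$, this gives
$$\E\langle RDu,Du\rangle\leq4\E(\cL u)^2+(4q+8)\E\|Du\|^2\leq8.1\,\E(\cL u)^2.$$
Given $f$, solve $\cL u=\E f-f$. Then $\Var f=\E\langle Df,Du\rangle$, and Cauchy-Schwarz gives
\begin{equation}\label{refined}
\Var f\leq8.1\,\E\langle R^{-1}Df,Df\rangle.
\end{equation}
Let $X=\log H$. In an eigenbasis of $A$,
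$$D_bX_{ij}=a_ia_j\frac{\log a_i^2-\log a_j^2}{a_i^2-a_j^2}(T_b)_{ij},$$
where the quotient is read as a derivative if $a_i=a_j$. The logarithmic mean dominates the geometric mean, so $\|D_bX\|\leq\|T_b\|$ for every vector $b$. Applying (\ref{refined}) to the entries of $X$, we obtain
$$\E\|X-\E X\|^2\leq8.1\,\E\big[\tr(R^{-1}Q_0)+2N\langle R^{-1}g,g\rangle\big].$$
The second term in the bracket is at most $\min(\|g\|^2,200)$, so its mean is at most $o(1)\eta$ by (\ref{good}). If $v$ is a unit eigenvector of $Q_0$ with eigenvalue $\lambda$, then
$$\frac\lambda{\lambda+2N}=\min_{b\in\bbR}\Big\{(1-b)^2+\frac{\lambda b^2}{2N}\Big\}\leq\|(A-I)v\|^2+\frac{\lambda\|Av\|^2}{2N}.$$
Summing over an eigenbasis gives $\E\tr(R^{-1}Q_0)\leq\cV+\cE/2$. By (\ref{step2}), for large $n$,
$$\E\|X-\E X\|^2\leq296\eta.$$

\vskip 2mm\noindent{\em Step 4: conclusion.} We have $\log\det\E H\leq\E\tr H-n=\cV$. Moreover, $a-1-\log a\leq(a-1)\log a$ for $a>0$. Using $\E A=I$ twice,
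\begin{align*}
-\E\log\det H&=\E\tr\big(2(A-I)-X\big)\leq\E\tr\big(X(A-I)\big)\\
&=\E\tr\big((X-\E X)(A-I)\big)\leq\sqrt{296\cdot21}\,\eta\leq79\eta.
\end{align*}
The two bounds add up to at most $100\eta$, as required. \hfill$\square$

\section{Santal\'o style inequalities}\label{s5}

We first treat the functional $F$ in high dimension.

\begin{proposition}\label{high}
If $n$ exceeds a universal constant and $q=1.01n$, then $F(K)F(\polar)\geq\omega_n^2$ for all $K\in\cK_0$.
\end{proposition}
\begin{pf}
{\em Existence of a minimizer.} The functional $F$ is homogeneous and decreasing under inclusion, hence continuous on $\cK_0$. The product $F(K)F(\polar)$ is $GL(n)$ invariant and at least $|K||\polar|$. By John's theorem, there is a minimizing sequence of bodies which contain a unit ball and have diameter at most $2n$. Their polars have bounded volume, so the origin stays away from their boundaries. Blaschke's selection theorem gives a minimizer $K\in\cK_0$.

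Put $P=\polar$, $L=\Lambda K$, $L'=\Lambda P$, $r=h_P/h_L$ and $r'=h_K/h_{L'}$. Let $\nu,\nu'$ be the probability measures on $S^{n-1}$ proportional to $h_Lf_Ld\sigma$ and $h_{L'}f_{L'}d\sigma$. We must show that $|L||L'|\geq\omega_n^2$.

\vskip 2mm\noindent{\em First variation.} For continuous $\varphi$ on $S^{n-1}$ and $W\in\cK_0$, the inequalities of H\"older and Minkowski give
$$\int\Big(\frac{h_W}{h_L}\Big)^qe^{N\varphi}d\nu\geq\Big(\frac{|W|}{|L|}\Big)^{\frac qn}\Big(\int e^{-\frac{N\varphi}{q-1}}d\nu\Big)^{1-q}.$$
By (\ref{F}) and (\ref{Lambda}), every $\hat K\in\cK_0$ with $\rho_{\hat K}\geq\rho_Ke^\varphi$ therefore satisfies
\begin{equation}\label{touch}
F(\hat K)\leq F(K)\Big(\int e^{-\frac{N\varphi}{q-1}}d\nu\Big)^{\frac{n(q-1)}{q-n}}.
\end{equation}
The same holds with $P,\nu'$ in place of $K,\nu$.

Let $K^t$ be the convex hull of the star body with radial function $\rho_Ke^{t\varphi}$. For almost every $u$, the body $K$ has a unique boundary point with outer normal $u$. Call its direction $\alpha(u)$; this is also the outer normal of $P$ at $\rho_P(u)u$. For such $u$,
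$$\log\frac{h_{K^t}(u)}{h_K(u)}=t\varphi(\alpha(u))+o(t),$$
and the left side is at most $|t|\max|\varphi|$ in absolute value. Minimality, (\ref{touch}) and dominated convergence give
$$0\leq\log\frac{F(K^t)F((K^t)^\circ)}{F(K)F(P)}\leq\frac{nNt}{q-n}\Big(\int\varphi\circ\alpha\,d\nu'-\int\varphi\,d\nu\Big)+o(t).$$
Since $t$ can have either sign, $\alpha$ pushes $\nu'$ forward to $\nu$.

\vskip 2mm\noindent{\em Regularity.} We have $n|L'|\,d\nu'=r'^{-q}\rho_P^nd\sigma$, and $\alpha$ pushes $\rho_P^nd\sigma$ forward to $h_PdS(P,\cdot)$. So $f_P$ exists and lies between two positive constants. By (B), $h_P\in C^{1,\gamma}$, and
\begin{equation}\label{EL}
\frac{h_Pf_P}{h_Lf_L}=\frac{|L'|}{|L|}\,r'(\nabla h_P)^q.
\end{equation}
Since $P$ is also a minimizer, the corresponding statement holds for $K$. If $h_K,h_P,h_L,h_{L'}$ are all $C^{k,\gamma}$ with $k\geq1$, then (\ref{Lambda}) and (\ref{EL}) show that the four curvature functions are $C^{k-1,\gamma}$. By (B) and induction, all four bodies are smooth with positive curvature. From now on we identify the probability spaces of $\nu$ and $\nu'$ through the diffeomorphism $\alpha$.

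\vskip 2mm\noindent{\em Application of the Hessian estimate.} Let $\lambda=\E r$ and $\lambda'=\E r'$. Let $H,Y$ and $H',Y'$ be the matrices of Section \ref{s4} for the pairs $(L,P/\lambda)$ and $(L',K/\lambda')$. By (\ref{Lambda}) and (\ref{dets}), $\det H=r^N$ and $\det H'=r'^N$. Thus Proposition \ref{key} applies to both pairs. By (\ref{EL}), there are constants $\delta,\delta'$ with
$$\det Y=e^{-\delta}(r'/\lambda')^q,\quad\det Y'=e^{-\delta'}(r/\lambda)^q,\quad\delta+\delta'=-\frac n{100}\log(\lambda\lambda').$$
Minkowski's inequality gives $\E\det Y=|P|/(\lambda^n|L|)\leq1$. Hence
$$\log\E(r'/\lambda')^q\leq\delta.$$
The function $a\mapsto\log\E(r'/\lambda')^a$ is convex and vanishes at $a=1$. Its value at $a=q/2n$ is therefore at least $-\frac{1-q/2n}{q-1}\delta\geq-\frac\delta{2n}$. Consequently
$$\E\tr Y^{1/2}\geq n\,\E(\det Y)^{1/2n}\geq ne^{-\delta/n}\geq n-\delta.$$
By (\ref{basic}), $\E\tr Y=n$, so $\E\|Y^{1/2}-I\|^2\leq2\delta$. The same estimates hold with the roles of the two pairs exchanged. Adding the two instances of Proposition \ref{key} and using Jensen's inequality, we get
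\begin{align*}
\log(\det\E H\,\det\E H')&\leq N\E\log(rr')+201(\delta+\delta')\\
&=N\big(\E\log(rr')-\log(\lambda\lambda')\big)\leq0.
\end{align*}
Now (\ref{vol}) gives $|L||L'|\geq\omega_n^2$.
\end{pf}

To return to a fixed dimension $n\geq2$, we apply this to $K_m$ and let $m\to\infty$. Such limits are a known way to pass from bodies to log-concave functions; compare \cite{AKM}. Write $\phi^*$ for the Legendre transform of $\phi$. Let $\psi=\frac12\|\cdot\|_K^2$, so that $\psi^*=\frac12h_K^2$, and define
$$\Sigma_s(K)=\sup_\phi\left\{\log\frac{\int e^{-\phi^*}}{\int e^{-\psi^*}}-\frac1s\log\frac{\int e^{s(\phi-\psi)}e^{-\psi}}{\int e^{-\psi}}\right\}.$$
The supremum is over convex $\phi:\bbR^n\to\bbR$ for which the second term is finite. Taking $\phi=\psi$ shows that $\Sigma_s\geq0$. Put $s_0=1.01$.

\begin{lemma}\label{limit}
For all $n\geq2$ and $K\in\cK_0$, one has $\Sigma_{s_0}(K)+\Sigma_{s_0}(\polar)\geq-\frac1{101}\log\cM(K)$.
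\end{lemma}
\begin{pf}
Work in $\bbR^{n+m}$ with $q=s_0(n+m)$. Let $L$ be the dilate of $\Lambda K_m$ with $\int h_L^qd\mu_{K_m}=1$, and put $b_m(K)=\log(|L|/|K_m^\circ|)$. Comparing $L$ with $K_m^\circ$ in (\ref{F}) gives $b_m(K)\geq0$. For large $m$, Proposition \ref{high} gives
$$b_m(K)+b_m(\polar)=\frac1{101}\log\frac{F(K_m)F(K_m^\circ)}{|K_m||K_m^\circ|}\geq-\frac1{101}\log\cM(K).$$
It remains to show that $\limsup b_m(K)\leq\Sigma_{s_0}(K)$.

By uniqueness in (A), $L$ is invariant under $O(m)$. So $1+\phi_m(x)/m=h_L(x/\sqrt m,\theta)$ defines a convex function $\phi_m$ on $\bbR^n$ which does not depend on $\theta\in S^{m-1}$. The normalization of $L$ reads
\begin{equation}\label{norm}
\int_{\bbR^n}\Big(1+\frac{\phi_m}m\Big)^q\Big(1+\frac{2\psi}m\Big)^{-\frac{n+m+q}2}=\int_{\bbR^n}\Big(1+\frac{2\psi}m\Big)^{-\frac{n+m}2},
\end{equation}
and the right side tends to $\int e^{-\psi}$. If $(y/\sqrt m,z)\in L$, then $\|z\|\leq1-\phi_m^*(y)/m$. Hence
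\begin{equation}\label{bm}
1\leq e^{b_m(K)}\leq\frac{\int e^{-\phi_m^*}}{\int(1-2\psi^*/m)_+^{m/2}},
\end{equation}
and the denominator tends to $\int e^{-\psi^*}$.

By (\ref{norm}), the nonnegative convex functions $(1+\phi_m/m)^q$ have locally bounded integrals, so they are locally uniformly bounded. Thus the $\phi_m$ are locally uniformly bounded above. This gives $\phi_m^*(y)\geq\max\{\|y\|-a,-\phi_m(0)\}$ with $a$ independent of $m$. By (\ref{bm}), $\phi_m(0)$ is then bounded below. Therefore every subsequence has a further subsequence converging locally uniformly to a finite convex function $\phi$. Along it, $\liminf\phi_m^*\geq\phi^*$. Fatou's lemma, and its reverse form with the majorant $e^{a-\|y\|}$, give
$$\int e^{s_0(\phi-\psi)}e^{-\psi}\leq\int e^{-\psi},\qquad\limsup\int e^{-\phi_m^*}\leq\int e^{-\phi^*}.$$
The claim follows from (\ref{bm}).
\end{pf}

\begin{lemma}\label{back}
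For $s>1$ and $K\in\cK_0$,
$$\sup_{L\in\cK_0}\Phi_s(K,L)\geq\Sigma_s(K)\geq\min\{1,s_0/s\}\,\Sigma_{s_0}(K).$$
\end{lemma}
\begin{pf}
For $s\leq s_0$, the second inequality is Jensen's. For $s>s_0$, replace $\phi$ by $\phi_\lambda=(1-\lambda)\psi+\lambda\phi$, where $\lambda=s_0/s$. Then $s(\phi_\lambda-\psi)=s_0(\phi-\psi)$, and the Pr\'ekopa-Leindler inequality gives $\int e^{-\phi_\lambda^*}\geq(\int e^{-\psi^*})^{1-\lambda}(\int e^{-\phi^*})^\lambda$.

For the first inequality we may assume that $\phi^*$ is finite, by replacing $\phi$ with $\max\{\phi,\psi-j\}$ and letting $j\to\infty$. Let $L=L_f$ be the body in (C) for $f=e^{-\phi^*}$. Then $|L|/|\polar|=\int e^{-\phi^*}/\int e^{-\psi^*}$. For $x\in\partial K$ and $t>0$, we have $\phi^*(tx^*)\geq t^2-\phi(tx)$, that is,
$$f(tx^*)\leq e^{(\phi-\psi)(tx)}e^{-t^2/2}.$$
Jensen's inequality in $t$, followed by integration in polar coordinates, yields
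$$\int\rho_L(x^*)^{sn}d\mu_K\leq\frac{\int e^{s(\phi-\psi)}e^{-\psi}}{\int e^{-\psi}}.$$
Taking the supremum over $\phi$ completes the proof.
\end{pf}

\begin{theorem}\label{main}
Let $n\geq2$ and $K\in\cK_0$.\\
(i). If $-1.01n<p<-n$, then $\cR_p(K)\geq1$, and equality characterizes origin-symmetric ellipsoids.\\
(ii). If $p\leq-1.01n$, then $\cR_p(K)\geq\cM(K)^{1-\frac n{100|n+p|}}$.
\end{theorem}
\begin{pf}
Write $p=-sn$ and $\Sigma=\Sigma_{s_0}(K)+\Sigma_{s_0}(\polar)\geq0$. By (\ref{RPhi}) and Lemmas \ref{limit} and \ref{back},
$$\log\cR_p(K)\geq\log\cM(K)+\frac{\min\{s,s_0\}}{s-1}\,\Sigma,\qquad101\,\Sigma\geq-\log\cM(K).$$
For $s\geq s_0$ this gives (ii). For $s<s_0$ we have $s/(s-1)>101$, which gives the inequality in (i).

If equality holds in (i), then $\Sigma=0$ and $\cM(K)=1$. For every $z$ in the interior of $\polar$, Proposition \ref{shift} gives
$$1=\cR_p(K)\geq\cM(K)\left(\frac{|K|}{|(\polar-z)^\circ|}\right)^{\frac1{s-1}}.$$
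So the origin is the Santal\'o point of $\polar$. By the equality case of the Blaschke-Santal\'o inequality, $K$ is an origin-symmetric ellipsoid. The converse follows from linear invariance.
\end{pf}

By (\ref{asp}), the product $as_p(K)as_p(\polar)$ dominates $\G(K)\G(\polar)$ and is unchanged when $p$ is replaced by $n^2/p$. So the inequality of Werner and Ye \cite{WY} is sharpened on both sides of $-n$.

\begin{corollary}
Let $K\in\cK_0$ be of class $C^2_+$, and let $-1.01n<p<-n/1.01$ with $p\neq-n$. Then $as_p(K)\,as_p(\polar)\geq[as_p(\ball)]^2$, and equality characterizes origin-symmetric ellipsoids.
\end{corollary}

\section{The range of the sharp inequality}\label{s6}

\begin{proposition}\label{far}
For $p<-n$, there are bodies $K^t\to\ball$ with $\cM(K^t)<1$ such that, as $t\to0$,
$$\log\cR_p(K^t)\leq\left(1-\frac{2(n+3)|p|}{(n+p)^2}+o(1)\right)\log\cM(K^t).$$
\end{proposition}
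\begin{pf}
Let $u$ be the spherical harmonic $\mathrm{Re}(x_1+ix_2)^3$, scaled to have mean square $1$. Its eigenvalue is $3(n+1)$. For small $t$, let $K^t$ have support function $h=1+tu$ and curvature function $f$. Up to terms of order $t^3$,
$$\log\frac{|K^t|}{\omega_n}=-n(n+2)t^2,\qquad\log\frac{|(K^t)^\circ|}{\omega_n}=\frac{n(n+1)}2t^2.$$
Hence $\log\cM(K^t)=-\frac{n(n+3)}2t^2+O(t^3)$. Also $\kappa=(h^{n+1}f)^{-1}=1+(n+3)tu+O(t^2)$. With $a=p/(n+p)$, formula (\ref{asp}) gives
$$\cR_p(K^t)\leq\frac{\int\kappa^ahf\,d\sigma\int\kappa^{1-a}hf\,d\sigma}{n^2\omega_n^2}=\cM(K^t)\big(1+a(a-1)(n+3)^2t^2+O(t^3)\big).$$
Since $a(a-1)=n|p|/(n+p)^2$, the claim follows.
\end{pf}

\noindent{\bf Remark.} For $p\leq-2n$, it follows that the number $1/100$ in Theorem \ref{main} (ii) cannot be replaced by any number larger than $10$. So the gain in the exponent has the right order there.

\begin{proposition}\label{near}
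For $-n<p<0$, there is an origin-symmetric body $K$ with $\cR_p(K)<1$.
\end{proposition}
\begin{pf}
Fix $s=|p|/n\in(0,1)$.

\vskip 2mm\noindent{\em Reduction to the plane.} Let $K\subset\bbR^2$ and $L\subset\bbR^{2+m}$ be convex bodies with the origin in their interiors. The function $f(y)=(2\pi)^{-m/2}\int e^{-\|(y,z)\|_L^2/2}dz$ is log-concave, and $|L_f|/|\polar|=|L|/|K_m^\circ|$. Let $(a,b)$ be a random unit vector in $(0,\infty)\times\bbR^m$ with density proportional to $a$. In polar coordinates, $\rho_{L_f}(y)^2$ is the mean of $\rho_L(ay,b)^{2+m}$. If $x$ is independent of $(a,b)$ and has law $\mu_K$, then $(ax,b)$ has law $\mu_{K_m}$ and $(ax,b)^*=(ax^*,b)$. Since $s<1$, Jensen's inequality gives $\Phi_s(K_m,L)\geq\Phi_s(K,L_f)$. The same applies to $\polar$. By (\ref{RPhi}), $\cR_{-s(2+m)}(K_m)\leq\cR_{-2s}(K)$. So we may assume $n=2$.

\vskip 2mm\noindent{\em A rounded polygon.} Fix a small $\varepsilon>0$, and let the even integer $j$ tend to infinity. Put
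$$\lambda=\tfrac12(\varepsilon+\varepsilon^{-1}),\qquad\vartheta=\arcsin\big(\lambda^{-1}\sin(\pi/j)\big),\qquad\ell=2\lambda\vartheta.$$
Let $k$ be the $\ell$-periodic function which equals $\varepsilon^{-2}$ on a short interval of length $\varepsilon\vartheta$, and $\varepsilon^2$ on the next interval of length $\vartheta/\varepsilon$. Its mean is $1$. The monodromy matrix of $\gamma''+k\gamma=0$ has trace $2-4\lambda^2\sin^2\vartheta=2\cos(2\pi/j)$. So there is a solution in $\mathbb C=\bbR^2$ with $\det(\gamma,\gamma')=1$ and $\gamma(t+\ell)=e^{\pm2\pi i/j}\gamma(t)$. For large $j$, Sturm comparison shows that $\arg\gamma$ increases by less than $\pi$ over a period, hence by exactly $2\pi/j$.

Thus $\gamma$ bounds a convex body $P$ with $j$-fold rotational symmetry and area $j\ell/2$. In particular $P\to B_2^2$. The boundary of $K=P^\circ$ is a rotation of the curve $\gamma'$. In the parameter $\int k\,dt$, this curve satisfies the same equation with coefficient $1/k$, which is then a translate of $k$. So $K$ is a linear image of $P$ with the same area, and
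\begin{equation}\label{poly}
\log\cM(K)=2\log\frac{j\ell}{2\pi}=-\Big(\frac{1-\lambda^{-2}}{12}+o(1)\Big)\ell^2.
\end{equation}

Write $\langle\cdot\rangle$ for the mean over $[0,j\ell]$. For $L\in\cK_0$ with $|L|=|P|$, put $u=\|\gamma\|_L$. Then $\langle u^{-2}\rangle=1$ and
$$\frac{s\,\Phi_s(K,L)}{s-1}=\frac{\log\langle ku^{-2s}\rangle}{1-s}.$$
We claim that, for large $j$, all such $L$ satisfy
\begin{equation}\label{claim}
\langle ku^{-2s}\rangle\leq1+6\varepsilon^2\ell^2.
\end{equation}
By (\ref{RPhi}) and (\ref{poly}), this gives $\cR_p(K)<1$ once $12\varepsilon^2/(1-s)<(1-\lambda^{-2})/12$.

To prove the claim, consider any sequence $L_j$ with $\langle ku^{-2s}\rangle\geq1$. In the polar angle, the measures $k\,dt/(j\ell)$ have bounded densities and converge weakly to the uniform measure. The functions $u^{-2s}=(\rho_{L_j}/\rho_P)^{2s}$ are bounded in $L^{1/s}$, hence uniformly integrable. If the diameters of the $L_j$ tended to infinity along a subsequence, then $\rho_{L_j}$ would tend to $0$ in measure, a contradiction. Any limit $L$ of the $L_j$ has area $\pi$, and the mean of $\rho_L^{2s}$ over the circle is at least $1$. By the equality case of Jensen's inequality, $L=B_2^2$. Hence $L_j\to B_2^2$, and by convexity $u\to1$ and $u'\to0$ uniformly.

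The function $u$ is a maximum of solutions of $w''+kw=0$, so $u''\geq-ku$ in the sense of distributions. It follows that $(u^{-2s})''\leq3k$ for large $j$. Let $\zeta$ be the $\ell$-periodic solution of $\zeta''=k-1$ which vanishes at the midpoints of the short intervals. Then $0\leq\zeta\leq\ell^2$, and $\zeta\leq\vartheta^2\leq\varepsilon^2\ell^2$ on the short intervals. Therefore
$$\langle ku^{-2s}\rangle=\langle u^{-2s}\rangle+\langle\zeta\,(u^{-2s})''\rangle\leq1+3\langle k\zeta\rangle\leq1+6\varepsilon^2\ell^2,$$
which is (\ref{claim}).
\end{pf}

\begin{theorem}\label{range}
The negative exponents $p\neq-n$ for which $\cR_p\geq1$ on $\cK_0$ form an interval with endpoints $-q_n$ and $-n$, where $1.01n\leq q_n\leq2n+3+\sqrt{3(n+1)(n+3)}$.
\end{theorem}
\begin{pf}
Proposition \ref{near} excludes $-n<p<0$. For $s>1$, both $s/(s-1)$ and $\sup_L\Phi_s(K,L)$ are nonnegative and nonincreasing in $s$. By (\ref{RPhi}), the admissible exponents form an interval with right endpoint $-n$. Theorem \ref{main} gives the lower bound for $q_n$. Proposition \ref{far} excludes every $p<-n$ with $(n+p)^2>2(n+3)|p|$, which gives the upper bound.
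\end{pf}

\end{document}
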